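\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,xcolor,hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\reg}{\mathrm{reg}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{againA}{Theorem~\ref{thm:complex}}
\newtheorem*{againB}{Theorem~\ref{thm:artin}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

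\title[Topological Complexity of Artin Groups]{Topological Complexity of Artin Groups and Complex Braid Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{topological complexity} of a space counts the continuous rules needed to plan motions in it. We compute this invariant, together with its sequential versions, for the braid group of every finite complex reflection group and for all Artin groups of spherical, Euclidean, even, or two-dimensional type.
\end{abstract}

\maketitle

\section{Introduction}

In 1987, Smale used the cohomology of the braid group to show that an algorithm for finding the roots of a polynomial must branch many times~\cite{Smale}. Sixteen years later, Farber asked how many cases an algorithm must distinguish in order to move a mechanical system from one position to another~\cite{Farber}.

Fix $r\geq 2$. The \defn{topological complexity} $\TC_r(X)$ of a path-connected space $X$ is the least $m$ such that $X^r$ is covered by $m+1$ open sets, on each of which the $r$ projections to $X$ are homotopic. Such a homotopy is a \defn{planner}: a continuous choice of a path through $r$ given points. Farber's invariant is $\TC_2$, and the others are due to Rudyak~\cite{Rudyak}. They depend only on the homotopy type of $X$, so that one may set $\TC_r(A):=\TC_r(K(A,1))$ for a group $A$. No general method for computing these numbers is known.

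\subsection{Complexity in complex reflection groups}
Let $G$ be a finite complex reflection group acting on an $n$-dimensional vector space $V$ with $V^G=0$, and let $V^\reg$ be the complement of its reflecting hyperplanes. The fundamental groups of $V^\reg$ and $V^\reg/G$ are the \defn{pure braid group} and the \defn{braid group} of $G$. Both spaces are aspherical~\cite{Deligne,Bessis}, so they have the same complexity as these groups.

The space $V^\reg$ has enough rational cohomology for its complexity to be read from cup products. This was done by Farber and Yuzvinsky for the symmetric group and $r=2$~\cite{FY}, and by Yuzvinsky in general~\cite{Yuz}.

\begin{theorem}[Yuzvinsky]\label{thm:pure}
If $G$ is irreducible, then $\TC_r(V^\reg)=rn-1$.
\end{theorem}

Almost all of this cohomology disappears in the quotient, and complexity is not monotone under finite covers. For the symmetric group, Bianchi and Recio-Mitter bounded $\TC_2(V^\reg/G)$ using the subgroup method of Grant, Lupton, and Oprea~\cite{BRM,GLO}, and Bianchi then showed that it equals $2n-1$~\cite{Bianchi1,Bianchi2}. Our first result settles the problem for every reflection group and every $r$.

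\begin{theorem}\label{thm:complex}
If $G$ has rank $n$ and $c$ irreducible factors, then
\[\TC_r(V^\reg/G)=rn-c.\]
\end{theorem}

The proof does not use the classification of reflection groups.

\begin{example}
For a real group $G$, the braid group is an Artin group of spherical type. Thus $\TC_2$ equals $2n-1$ in type $D_n$, equals $7$ in types $F_4$ and $H_4$, and equals $15$ in type $E_8$. For the braid group of $G_{34}$ it equals $11$.
\end{example}

\subsection{Complexity in Artin groups}
Now let $(W,S)$ be any Coxeter system with $S$ finite and labels $m_{st}$, and let $A=\langle\sigma_s:s\in S\rangle$ be its Artin group. A subset $T\subseteq S$ is \defn{spherical} if $W_T=\langle T\rangle$ is finite. We write $d$ for the largest size of a spherical subset. The \defn{components} of $T$ are taken in the Coxeter diagram, where $s$ and $t$ are joined when $m_{st}>2$.

The \defn{Salvetti complex} has fundamental group $A$, and has one cell of dimension $|T|$ for each spherical subset $T$~\cite{Salvetti,Paris}. One says that $A$ has the \defn{$K(\pi,1)$ property} if this complex is aspherical. The following is due to Cohen and Pruidze for $r=2$~\cite{CP}, and to Gonz\'alez, Guti\'errez, and Yuzvinsky for all $r$~\cite{GGY}.

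\begin{theorem}\label{thm:raag}
If $A$ is right-angled, then $\TC_r(A)$ is the maximum of
\[|T_1|+\cdots+|T_r|-|T_1\cap\cdots\cap T_r|\]
over all spherical subsets $T_1,\ldots,T_r$.
\end{theorem}

Our second result extends Theorem~\ref{thm:raag} to arbitrary labels, by counting common components in place of common generators. For a tuple $\bT=(T_1,\ldots,T_r)$ of spherical subsets, put $|\bT|=\sum_i|T_i|$, and let $c_0(\bT)$ be the number of sets that are components of every $T_i$.

We also need to make this count up to conjugacy. The \defn{factors} of $wW_Tw^{-1}$ are the groups $wW_Uw^{-1}$, where $U$ is a component of $T$. Let $c(\bT)$ be the largest number of factors common to $w_1W_{T_1}w_1^{-1},\ldots,w_rW_{T_r}w_r^{-1}$, as $w_1,\ldots,w_r$ range over $W$.

\begin{theorem}\label{thm:artin}
For an Artin group $A$ with the $K(\pi,1)$ property,
\[\max_{\bT}\big(|\bT|-c(\bT)\big)\;\leq\;\TC_r(A)\;\leq\;\max_{\bT}\big(|\bT|-c_0(\bT)\big).\]
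The lower bound does not require the $K(\pi,1)$ property.
\end{theorem}

The two bounds meet for many of the standard families.

\begin{corollary}\label{cor:exact}
Let $A$ be an Artin group with the $K(\pi,1)$ property.
\begin{enumerate}[\upshape(a)]
\item If every finite label $m_{st}$ with $s\neq t$ is even, then $\TC_r(A)=\max_{\bT}\big(|\bT|-c_0(\bT)\big)$.
\item Suppose that some spherical subset of size $d$ is connected. Then $\TC_r(A)=rd-1$ if this is the only spherical subset of size $d$, and $\TC_r(A)=rd$ otherwise.
\end{enumerate}
\end{corollary}

The $K(\pi,1)$ property holds in Euclidean type~\cite{PS} and when $d\leq2$~\cite{CD}. It also holds when every connected spherical subset has at most two elements~\cite{Charney}, which includes all even Artin groups.

\begin{example}
In an irreducible Euclidean diagram with $n+1$ nodes, every proper subset is spherical, and some subset of size $n$ is connected. Hence $\TC_r(A)=rn$.

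If $d=2$ and $A$ is not right-angled, then some connected pair is spherical. Hence $\TC_r(A)=2r-1$ if exactly one pair of generators has a finite label, and $\TC_r(A)=2r$ otherwise.
\end{example}

Theorem~\ref{thm:artin} does not determine the complexity of every Artin group. In Section~\ref{sec:future} we show that either inequality can be strict, and we treat pure Artin groups.

\section{Planners}\label{sec:planners}

\subsection{Planners and fundamental groups}
Let $Y$ be path-connected, and let $Y\to X^r$ be a map whose $r$ coordinates are homotopic. Then there are elements $g_i\in\pi_1(X)$ such that
\begin{equation}\label{eq:conj}
g_1a_1g_1^{-1}=\cdots=g_ra_rg_r^{-1}
\end{equation}
for every $(a_1,\ldots,a_r)$ in the image of $\pi_1(Y)$. The converse holds when $X$ is aspherical and $Y$ has the homotopy type of a CW complex.

\begin{fact}\label{fact:cover}
Let $\Gamma$ be a discrete group or a compact Lie group. A $\Gamma$-CW complex whose cells have the form $\Gamma/F\times D^k$ with $k\leq m$ is covered by $m+1$ invariant open sets, each of which equivariantly deformation retracts to a disjoint union of orbits.
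\end{fact}

\begin{proof}
Given such a cover of the $(k-1)$-skeleton, extend each of its sets radially into the $k$-cells with their centers removed. Then add the union of the open $k$-cells as one more set.
\end{proof}

For a countable group $A$, let $D(A)$ be the set of cosets of the diagonal subgroup in $A^r$. Let $E(A)$ be the realization of the simplicial set whose set of $k$-simplices is $D(A)^{k+1}$. This is a contractible $A^r$-CW complex, functorial in $A$, and its $k$-skeleton $E(A)^{(k)}$ is $(k-1)$-connected. Since realization preserves finite products,
\begin{equation}\label{eq:product}
E(A\times A')=E(A)\times E(A')\quad\text{and}\quad E(A)^{(k)}\times E(A')^{(l)}\subseteq E(A\times A')^{(k+l)}.
\end{equation}
The next statement is a form of the equivariant description of complexity given in~\cite{FGLO,FO}.

\begin{fact}\label{fact:equivariant}
Let $X$ be a finite connected CW complex with fundamental group $A$ and universal cover $\widetilde X$. If $\TC_r(X)\leq m$, then there is an $A^r$-equivariant map $\widetilde X^r\to E(A)^{(m)}$. The converse holds if $X$ is aspherical.
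\end{fact}

\begin{proof}
Condition~\eqref{eq:conj} says that the image of $\pi_1(Y)$ fixes a point of $D(A)$. It therefore holds on every component of an open subset of $X^r$ exactly when the preimage of this subset in $\widetilde X^r$ has an equivariant map to the discrete set $D(A)$.

Given $m+1$ such open sets covering $X^r$, a partition of unity combines their maps into a map to $E(A)^{(m)}$. Conversely, every orbit in $E(A)$ maps equivariantly to $D(A)$, by taking the first vertex of a simplex. So the cover of $E(A)^{(m)}$ from Fact~\ref{fact:cover} pulls back to a cover of the required kind.
\end{proof}

\subsection{Planners and torus actions}
For $r=2$, the following upper bound is due to Bianchi~\cite{Bianchi2}; see also~\cite{Grant}. We give the argument for all $r$.

\begin{proposition}\label{prop:upper}
Let the torus $\TT=(S^1)^c$ act linearly on $\CC^n$, and let $X$ be the complement of a $\TT$-stable algebraic hypersurface. If $\TT$ has finite stabilizers on $X$, then $\TC_r(X)\leq rn-c$.
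\end{proposition}

\begin{proof}
Let $\delta$ be a reduced equation of the hypersurface. The map $x\mapsto(x,1/\delta(x))$ embeds $X$, and hence $X^r$, as a closed subvariety of a unitary representation of $\TT$. The squared norm is an invariant, proper, strictly plurisubharmonic function on $X^r$ with finitely many critical values. After a small invariant perturbation on a compact set, it is still strictly plurisubharmonic, and its critical set consists of finitely many nondegenerate orbits~\cite{Wasserman}.

At a critical orbit of index $k$, the Hessian is negative semidefinite on a real subspace of dimension $k+c$. Such a subspace contains no complex line, so $k+c\leq rn$. By equivariant Morse theory~\cite{Wasserman}, $X^r$ is equivariantly homotopy equivalent to a $\TT$-CW complex with cells $\TT/F\times D^k$, where $k\leq rn-c$. Fact~\ref{fact:cover} now gives a cover of $X^r$ by $rn-c+1$ open sets, whose inclusions factor up to homotopy through disjoint unions of orbits.

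It remains to find a planner on the orbit of a point $(x_1,\ldots,x_r)$, with stabilizer $F$. The fixed set $X^F$ contains every $x_i$. It is a Zariski open subset of a linear subspace, so it contains a path $\gamma$ through $x_1,\ldots,x_r$. The rule $t\cdot(x_1,\ldots,x_r)\mapsto t\gamma$ is well defined and continuous.
\end{proof}

\subsection{Planners and logarithmic forms}
Let $\HH$ be a finite set of affine hyperplanes $H=\{\alpha_H=0\}$ in a complex vector space $V$, with complement $M$. Put $\Lambda=\CC^{\HH}$, and identify $H_1(M;\CC)$ with $\Lambda$ using winding numbers. The one-form
\[\eta:=\big(d\alpha_H/\alpha_H\big)_{H\in\HH}\]
takes values in $\Lambda$. For $x\in M$, let $L_x\subseteq\Lambda$ be the image of $\eta_x\colon V\to\Lambda$. By a theorem of Brieskorn~\cite{Brieskorn}, the $\CC$-algebra $\Omega$ of forms generated by the coordinates of $\eta$ maps isomorphically onto $H^*(M;\CC)$.

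All of our lower bounds come from the next proposition. As in~\cite{CF}, we take cup powers of one class with twisted coefficients. We choose the coefficients to be unipotent, so that these powers can be tested at a single point of $M$.

\begin{proposition}\label{prop:lower}
Let $\Lambda_1,\ldots,\Lambda_p$ be subspaces of $\Lambda$. Suppose that $M$ is covered by $m+1$ open sets, and that for every component $Y$ of one of these sets, the image of $H_1(Y;\CC)$ lies in some $\Lambda_j$. Then for every $x\in M$,
\[m\;\geq\;\dim L_x-\max_j\dim(L_x\cap\Lambda_j).\]
\end{proposition}

\begin{proof}
Write $k$ for the right-hand side, and suppose that $k>m$. A generic $k$-dimensional subspace $\fa\subseteq L_x$ meets every $\Lambda_j$ in zero. Choose linear maps $\pi_j\colon\Lambda\to\fa$ that are the identity on $\fa$ and vanish on $\Lambda_j$.

{\bf The local system.} Let $e_1,\ldots,e_p$ be the standard basis of $\CC^p$. For $\lambda\in\Lambda$, define an endomorphism $N(\lambda)$ of $\CC^p\oplus\fa$ by
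\[N(\lambda)e_j=\pi_j(\lambda)\quad\text{and}\quad N(\lambda)\fa=0.\]
The product of any two of these endomorphisms is zero, so $\nabla=d+N(\eta)$ is a flat connection on the trivial bundle over $M$ with fiber $\CC^p\oplus\fa$. It preserves the subbundle with fiber
\[I:=\Big\{\sum_j b_je_j+a \;:\; \sum_j b_j=0,\ a\in\fa\Big\}.\]
Since the maps $\pi_j$ all agree on $\fa$, we have
\begin{equation}\label{eq:kills}
N(a)I=0\quad\text{for all }a\in\fa.
\end{equation}
The form $\theta:=\nabla e_1=\pi_1(\eta)$ is $\nabla$-closed and takes values in $I$.

{\bf The power $\theta^k$ is exact.} Let $Y$ be a component whose homology maps into $\Lambda_j$. The closed form $\pi_j(\eta)$ has no periods on $Y$, so it equals $df$ for some $f\colon Y\to\fa$. Then $\nabla(e_j-f)=0$, and therefore
\[\theta=\nabla(e_1-e_j+f)\quad\text{on }Y.\]
The section $e_1-e_j+f$ takes values in $I$. Thus the class of $\theta$ in $H^1(M;I)$ vanishes on each of the $m+1$ open sets. Since $k>m$, the relative cup product shows that the class of $\theta^k$ in $H^k(M;I^{\otimes k})$ is zero.

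{\bf The power $\theta^k$ is not exact.} Let $N$ act on $I^{\otimes k}$ by the Leibniz rule. Then $\Omega\otimes I^{\otimes k}$, with differential $N(\eta)\wedge$, is a subcomplex of the de Rham complex of $I^{\otimes k}$, and it contains $\theta^k$. The filtration $0\subseteq\fa\subseteq I$ induces a finite filtration of $I^{\otimes k}$, on whose quotients $N$ is zero. By Brieskorn's theorem and the five lemma, the inclusion of our subcomplex is a quasi-isomorphism. So if $\theta^k$ is exact, then
\[\theta^k=N(\eta)\wedge\psi\quad\text{for some }\psi\in\Omega^{k-1}\otimes I^{\otimes k}.\]

Choose tangent vectors $v_1,\ldots,v_k$ at $x$ whose images $a_i=\eta_x(v_i)$ form a basis of $\fa$, and evaluate both sides on them. The right side gives zero by~\eqref{eq:kills}. The left side gives
\[\sum_{\tau\in\mathfrak S_k}\mathrm{sgn}(\tau)\,a_{\tau(1)}\otimes\cdots\otimes a_{\tau(k)}\neq0.\]
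This contradiction proves that $k\leq m$.
\end{proof}

\subsection{Roots and quadrics}
Suppose now that $\HH$ is the arrangement of a reflection group $G$. By a \defn{root} we mean a linear form defining one of its hyperplanes. We have
\[L_x=\Big\{\big(\alpha_H(v)/\alpha_H(x)\big)_{H\in\HH}:v\in V\Big\}.\]
This space has dimension $n$ and contains the constant vectors. The group $G$ permutes the coordinates of $\Lambda$, and $wL_x=L_{wx}$ for $w\in G$.

\begin{fact}\label{fact:quadric}
Let $G$ be irreducible.
\begin{enumerate}[\upshape(a)]
\item No nonzero quadratic form on $V^*$ vanishes on all roots. In particular, the roots do not lie in a union of two proper subspaces.
\item If $x,y\in V^\reg$ are not proportional, or if $n=1$, then $L_x\cap L_y$ consists of the constant vectors.
\end{enumerate}
\end{fact}

\begin{proof}
Fix an invariant Hermitian inner product on $V^*$. Let $B$ be a symmetric bilinear form with $B(\alpha,\alpha)=0$ for all roots, and fix a root $\alpha$. If a root $\beta$ is not orthogonal to $\alpha$, then a reflection with root $\alpha$ sends it to a root $\beta+b\alpha$ with $b\neq0$. It follows that $B(\alpha,\beta)=0$.

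Consider the span of the roots that are not orthogonal to $\alpha$. It is stable under any reflection whose root lies in it. Every other reflection fixes $\alpha$, and so preserves this span as well. By irreducibility, the span is $V^*$. Hence $B(\alpha,\cdot)=0$ for every root $\alpha$, and $B=0$. This proves (a).

For (b), we may assume that $n>1$. Suppose that $\alpha(v)/\alpha(x)=\alpha(v')/\alpha(y)$ for all roots $\alpha$. By (a), we have $vy=v'x$ in $\mathrm{Sym}^2V$. Since $x$ and $y$ are not proportional, unique factorization gives $v\in\CC x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:complex}}

\begin{againA}
If $G$ has rank $n$ and $c$ irreducible factors, then
\[\TC_r(V^\reg/G)=rn-c.\]
\end{againA}

\begin{proof}
Write $V=V_1\oplus\cdots\oplus V_c$ for the decomposition into irreducible summands.

{\bf The upper bound.} Let $\TT=(S^1)^c$ act by scalars on these summands. Choosing homogeneous basic invariants for each factor of $G$ identifies $V/G$ with $\CC^n$, on which $\TT$ acts linearly. The subspace $V^\reg/G$ is the complement of the discriminant hypersurface. Since $\TT$ acts freely on $V^\reg$, it has finite stabilizers on $V^\reg/G$. Proposition~\ref{prop:upper} gives $\TC_r(V^\reg/G)\leq rn-c$.

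{\bf The lower bound.} Put $m=\TC_r(V^\reg/G)$. The space $M=(V^\reg)^r$ is an arrangement complement, with $H_1(M;\CC)=(\CC^{\HH})^r$. For $\bw=(w_1,\ldots,w_r)\in G^r$, set
\[\Lambda_{\bw}:=\big\{(\lambda_1,\ldots,\lambda_r):w_1\lambda_1=\cdots=w_r\lambda_r\big\}.\]
Cover $(V^\reg/G)^r$ by $m+1$ open sets with planners, and pull this cover back to $M$. Conjugation by a braid permutes the winding numbers of a pure braid according to the image of that braid in $G$. So by~\eqref{eq:conj}, the homology of each component of each open set maps into some $\Lambda_{\bw}$.

Choose $x=(x_1,\ldots,x_r)\in M$ so that, for every $w\in G$ and every $V_k$ of dimension at least two, the projections of $x_1$ and $wx_2$ to $V_k$ are not proportional. This excludes finitely many proper subvarieties. The space $L_x=L_{x_1}\oplus\cdots\oplus L_{x_r}$ has dimension $rn$.

An element of $L_x\cap\Lambda_{\bw}$ is determined by the common value of the vectors $w_i\lambda_i$, which lies in $L_{w_1x_1}\cap L_{w_2x_2}$. By Fact~\ref{fact:quadric}(b), this value is constant on the hyperplanes of each factor of $G$. Hence $\dim(L_x\cap\Lambda_{\bw})\leq c$ for every $\bw$, and Proposition~\ref{prop:lower} gives $m\geq rn-c$.
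\end{proof}

\section{Proof of Theorem~\ref{thm:artin}}\label{sec:artin}

Let $R$ be the set of reflections of $W$, and let $\Phi$ be the root system of its geometric representation. For $T\subseteq S$, write $R_T$ and $\Phi_T$ for the reflections and roots of $W_T$. Recall that $\Phi_T$ consists of all roots in the span of the simple roots indexed by $T$~\cite{Humphreys}.

Let $A_T$ be the Artin group of $W_T$. Its Salvetti complex $X_T$ is the union of the cells of $X_S$ indexed by subsets of $T$. It is the product, as a cell complex, of the complexes $X_U$ over the components $U$ of $T$. When $T$ is spherical, let $V_T$ be the complex dual of the span of $\Phi_T$. Then $X_T$ is homotopy equivalent to $V_T^\reg/W_T$~\cite{Salvetti,Paris}.

\begin{againB}
For an Artin group $A$ with the $K(\pi,1)$ property,
\[\max_{\bT}\big(|\bT|-c(\bT)\big)\;\leq\;\TC_r(A)\;\leq\;\max_{\bT}\big(|\bT|-c_0(\bT)\big).\]
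The lower bound does not require the $K(\pi,1)$ property.
\end{againB}

\begin{proof}
We obtain the lower bound from Proposition~\ref{prop:lower}, and the upper bound by gluing together the cases given by Theorem~\ref{thm:complex}.

{\bf Winding numbers.} Let $W$ act by conjugation on the basis $\{e_t\}_{t\in R}$ of $\ZZ^R$. There is a homomorphism
\[\nu\colon A\to\ZZ^R\rtimes W,\qquad\sigma_s\mapsto(e_s,s),\]
which goes back to Tits~\cite{Tits}. Indeed, on each side of a braid relation, the first coordinate is the sum of the $e_t$ over the reflections of a dihedral group. If $a$ lies in the kernel of $A\to W$ and $g\in A$ has image $w$, then $\nu(a)\in\ZZ^R$ and
\begin{equation}\label{eq:nu}
\nu(gag^{-1})=w\cdot\nu(a).
\end{equation}

Let $T$ be spherical and $s\in T$. The generator $\sigma_s$ lifts to a path in $V_T^\reg$ along which the argument of the simple root $\alpha_s$ increases by $\pi$, while the argument of every other positive root has total change zero. It follows that the restriction of $\nu$ to $\pi_1(V_T^\reg)$ is twice the vector of winding numbers, viewed in $\ZZ^{R_T}\subseteq\ZZ^R$.

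{\bf The lower bound.} Fix $\bT$, and put $m=\TC_r(A)$ and $M=\prod_iV_{T_i}^\reg$. For $\bw\in W^r$, set
\[\Lambda_{\bw}:=\Big\{(\lambda_1,\ldots,\lambda_r)\in\bigoplus_i\CC^{R_{T_i}}:w_1\lambda_1=\cdots=w_r\lambda_r\text{ in }\CC^R\Big\}.\]
Each of these subspaces is defined by setting some coordinates equal to one another or to zero, so only finitely many of them are distinct. The homomorphism $\pi_1(M)\to A^r$ is induced by a map $M\to K(A,1)^r$, along which we pull back a cover by $m+1$ open sets with planners. By~\eqref{eq:conj} and~\eqref{eq:nu}, the hypothesis of Proposition~\ref{prop:lower} holds for the subspaces $\Lambda_{\bw}$. Since $\dim L_x=|\bT|$, it suffices to find $x\in M$ with $\dim(L_x\cap\Lambda_{\bw})\leq c(\bT)$ for all $\bw$.

Let $U$ and $U'$ be components of $T_1$ and $T_2$ of size at least two. Only finitely many linear isomorphisms $V_U\to V_{U'}$ identify $\Phi_U$ with $\Phi_{U'}$. We choose $x=(x_1,\ldots,x_r)$ so that no such isomorphism, for any $U$ and $U'$, sends the $V_U$-coordinate of $x_1$ to a multiple of the $V_{U'}$-coordinate of $x_2$.

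Now take $(\lambda_1,\ldots,\lambda_r)\in L_x\cap\Lambda_{\bw}$, and let $\lambda$ be the common value of the $w_i\lambda_i$. Suppose that $\lambda_i$ is not identically zero on $R_U$, where $U$ is a component of $T_i$. Its coordinates there are $\alpha(v)/\alpha(x_i)$ for some nonzero $v\in V_U$. For any $j$, the vector $\lambda$ is supported on $w_jR_{T_j}w_j^{-1}$. So each root $\alpha\in\Phi_U$ satisfies
\[\alpha(v)=0\quad\text{or}\quad w_i\alpha\in\mathrm{span}(w_j\Phi_{T_j}).\]
The first condition defines a proper subspace of $V_U^*$. By Fact~\ref{fact:quadric}(a), the second must hold for every $\alpha\in\Phi_U$. Since $\Phi_U$ is irreducible, we get $w_i\Phi_U\subseteq w_j\Phi_{U'}$ for a single component $U'$ of $T_j$.

The vector $\lambda_j$ is then not identically zero on $R_{U'}$. Repeating the argument with $i$ and $j$ exchanged shows that $w_i\Phi_U=w_j\Phi_{U'}$. Thus $\lambda$ is supported on the reflections of the factors common to all of the groups $w_iW_{T_i}w_i^{-1}$. By Fact~\ref{fact:quadric}(b) and the choice of $x$, it is constant on the reflections of each such factor. Hence $\dim(L_x\cap\Lambda_{\bw})$ is at most the number of common factors, which is at most $c(\bT)$.

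{\bf Weights of cells.} The cells of $X_S^r$ are indexed by the tuples $\bT$. We give the cell $\bT$, and each of its lifts, the weight
\[\omega(\bT):=|\bT|-c_0(\bT).\]
Removing one element from one $T_i$ destroys at most one common component. So a cell in the boundary of $\bT$ has weight at most $\omega(\bT)$.

A common component of $T_1,\ldots,T_r$ is also a component of their union $J$. Therefore, if $J$ is connected, then $\omega(\bT)=|\bT|$ unless $\bT=(J,\ldots,J)$, in which case $\omega(\bT)=r|J|-1$.

For each $J\subseteq S$, we will construct an $A_J^r$-equivariant map $\phi_J\colon\widetilde X_J^r\to E(A_J)$ such that:
\begin{enumerate}[\upshape(i)]
\item for $J'\subseteq J$, the maps $\phi_{J'}$ and $\phi_J$ commute with the natural based maps $\widetilde X_{J'}^r\to\widetilde X_J^r$ and $E(A_{J'})\to E(A_J)$;
\item $\phi_J$ is the product of the maps $\phi_U$ over the components $U$ of $J$;
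\item $\phi_J$ sends every cell of weight $k$ into $E(A_J)^{(k)}$.
\end{enumerate}
The upper bound then follows by applying Fact~\ref{fact:equivariant} to $\phi_S$. We use induction on $|J|$. For $J=\emptyset$, both spaces are points.

{\bf Disconnected subsets.} If $J$ is disconnected, we take (ii) as the definition. For $J'\subsetneq J$, the map $\phi_{J'}$ is the product of the maps $\phi_{J'\cap U}$ over the components $U$ of $J$, which gives (i). Weights add over the components of $J$, so (iii) follows from~\eqref{eq:product}.

{\bf Connected subsets.} Let $J$ be connected. Equivariance and (i) define $\phi_J$ over $X_{J'}^r$ for every $J'\subsetneq J$. These definitions agree on overlaps, because $X_{J'}\cap X_{J''}=X_{J'\cap J''}$, and they satisfy (iii).

The remaining cells are those with $T_1\cup\cdots\cup T_r=J$. Except for $(J,\ldots,J)$, such a cell has weight equal to its dimension $k$. Once the map is defined on its boundary, that boundary lands in the $(k-1)$-connected space $E(A_J)^{(k)}$. We may therefore extend the map over one lift of the cell, and over the other lifts by equivariance. Treating the cells in order of dimension completes the construction when $J$ is not spherical.

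{\bf The top cell.} Let $J$ be connected and spherical, and put $q=r|J|$. If $q=2$, then $A_J=\ZZ$ and $D(A_J)=\ZZ$. In this case we define $\phi_J$ directly, as the map $\RR^2\to\RR$ given by $(x,y)\mapsto x-y$, followed by the map sending each interval $[k,k+1]$ to the edge $(k,k+1)$ of $E(A_J)$.

Suppose that $q\geq3$. Equivariant maps to $F=E(A_J)^{(q-1)}$ are sections of a bundle over $X_J^r$ whose fiber $F$ is $(q-2)$-connected. We have built a section over the $(q-1)$-skeleton. Its obstruction cocycle represents the primary obstruction in $H^q(X_J^r;\pi_{q-1}F)$, which depends only on the bundle.

By Theorem~\ref{thm:complex}, we have $\TC_r(X_J)=q-1$. Fact~\ref{fact:equivariant} then gives a global section, so the primary obstruction is zero. Our section therefore extends over the top cell after a change on the interiors of the $(q-1)$-cells. Because $r\geq2$, each of these cells has union $J$ and weight $q-1$. The change thus preserves (i) and (iii), and the induction is complete.
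\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
If all finite labels are even, then $W$ has abelianization $(\ZZ/2)^S$. So $W_U$ and $W_{U'}$ are conjugate only when $U=U'$. Hence $c=c_0$, which proves (a).

For (b), let $U$ be a connected spherical subset of size $d$. The tuple $(U,\ldots,U)$ contributes $rd-1$ to both bounds. If no other spherical subset has size $d$, then every other tuple has $|\bT|\leq rd-1$, and we are done.

Otherwise, let $T\neq U$ be spherical of size $d$. It suffices to show that $c(T,U,\ldots,U)=0$. If this fails, then comparing ranks gives $w\Phi_T=\Phi_U$ for some $w\in W$. Take $w$ minimal in $wW_T$, so that $w\Phi_T^+=\Phi_U^+$. Since $w\neq1$, there is some $s\notin T$ with $w\alpha_s<0$. This root does not lie in $\Phi_U$, so it has a negative coefficient outside $U$.

Let $w_T$ be the longest element of $W_T$. The root $ww_T\alpha_s$ differs from $w\alpha_s$ by an element of the span of $\Phi_U$, and so it is also negative. Thus every element of $T\cup\{s\}$ is a right descent of $ww_T$. Descent sets are spherical, contradicting the definition of $d$.
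\end{proof}

\begin{remark}
Both bounds in Theorem~\ref{thm:artin} add over the components of $S$. They therefore also agree for any direct product of the groups in Corollary~\ref{cor:exact}, whose complexity is the sum of the complexities of its factors.
\end{remark}

\section{Future Work and Generalizations}\label{sec:future}

We do not know a formula for the complexity of an arbitrary Artin group. For pure Artin groups, where conjugation does not move the hyperplanes, our argument gives a complete answer. We record this first, and then give two examples that a general formula would have to explain.

\subsection{Extension of Theorem~\ref{thm:pure} to pure Artin groups}
Let $P$ be the kernel of $A\to W$.

\begin{proposition}
If $A$ has the $K(\pi,1)$ property and exactly $c$ components of $S$ are spherical, then $\TC_r(P)=rd-c$.
\end{proposition}

\begin{proof}
Complexity is subadditive on products, and $\TC_r(X)\leq r\dim X$ for a connected CW complex $X$~\cite{BGRT}. Applying Theorem~\ref{thm:pure} to the spherical components of $S$ and the dimension bound to the others gives $\TC_r(P)\leq rd-c$.

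Let $T$ be spherical of size $d$. In an infinite irreducible Coxeter group, the orbit of a root spans the geometric representation, which is faithful. Every reflection of such a group therefore has infinitely many conjugates. By Neumann's separation lemma~\cite{Neumann}, a group acting with infinite orbits can move any finite set off itself. So there is some $w\in W$ for which $R_T\cap wR_Tw^{-1}$ contains only reflections from the spherical components of $S$.

Map $(V_T^\reg)^r$ to $K(P,1)^r$ as in Section~\ref{sec:artin}, but conjugate the second coordinate by a lift of $w$. By~\eqref{eq:nu}, conjugation in $P$ does not change $\nu$, so the only subspace needed in Proposition~\ref{prop:lower} is $\Lambda_{(1,w,1,\ldots,1)}$. The groups $W_T$ and $wW_Tw^{-1}$ have exactly $c$ common factors. The proof of the lower bound in Theorem~\ref{thm:artin} now gives $\TC_r(P)\geq rd-c$.
\end{proof}

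\subsection{The upper bound in Theorem~\ref{thm:artin} can be strict}
Let $S$ be the disjoint union of two triples $T$ and $T'$, each consisting of commuting generators. Choose $s\in T$ and $s'\in T'$, set $m_{ss'}=3$, and give all remaining pairs the label $\infty$. The $K(\pi,1)$ property holds by~\cite{Charney}. For $r=2$, the two bounds are $5$ and $6$. We claim that $\TC_2(A)=5$.

The four six-cells of $X_S^2$ are the top cells of four tori, no two of which share a five-cell. So the primary obstruction to an equivariant map into $E(A)^{(5)}$ vanishes if it vanishes on each torus. Since $\sigma_s$ and $\sigma_{s'}$ are conjugate, the fundamental group $\ZZ^6$ of each torus contains a primitive element $z\in\{\sigma_s,\sigma_{s'}\}^2$ that fixes a point of $D(A)$. The fixed subcomplex $E(A)^z$ is contractible, and $\RR^6/\RR z$ is a free five-dimensional $\ZZ^6/\langle z\rangle$-complex. We obtain an equivariant map $\RR^6\to\RR^6/\RR z\to E(A)^{(5)}$, and Fact~\ref{fact:equivariant} proves the claim.

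Changing the label $3$ to $4$ places $s$ and $s'$ in different conjugacy classes. By Corollary~\ref{cor:exact}(a), it raises the complexity to $6$.

\subsection{The lower bound in Theorem~\ref{thm:artin} can be strict}
Let $S=\{s_1,t_1,s_2,t_2,s_3,t_3,u\}$. Set $m_{s_it_i}=\infty$, let generators with different subscripts commute, and join $u$ to every other generator by the label $7$. Then $d=3$, every spherical triple consists of commuting generators, and all generators are conjugate. So for $r=2$, the lower bound is $5$.

Map the fundamental group of $(\CC\setminus\{0,1\})^3$ to $A$ by sending the two meridians of the $i$th factor to $\sigma_{s_i}^2$ and $\sigma_{t_i}^2$. We apply Proposition~\ref{prop:lower} to $M=(\CC\setminus\{0,1\})^6$, with subspaces $\Lambda_{\bw}$ defined as before.

An element of $L_x$ consists of six pairs $(v_j/x_j,v_j/(x_j-1))$. If it lies in some $\Lambda_{\bw}$, then the nonzero entries of the first three pairs are matched bijectively with equal entries of the last three. If there are any nonzero entries, following this matching around a cycle gives a relation $\prod_j(1-1/x_j)^{\pm1}=1$ over a nonempty set of indices. No such relation holds for generic $x$, and so $\TC_2(A)\geq6$.

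It would be interesting to find a formula that accounts both for the spherical subgroups of $A$ and for products of free groups such as this one.

\begin{thebibliography}{99}

\bibitem{BGRT} I.~Basabe, J.~Gonz\'alez, Y.~Rudyak, and D.~Tamaki, \emph{Higher topological complexity and its symmetrization}, Algebr. Geom. Topol. \textbf{14} (2014).

\bibitem{Bessis} D.~Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. \textbf{181} (2015).

\bibitem{Bianchi1} A.~Bianchi, \emph{On the homology of the commutator subgroup of the pure braid group}, Proc. Amer. Math. Soc. \textbf{149} (2021).

\bibitem{Bianchi2} A.~Bianchi, \emph{An upper bound on the topological complexity of discriminantal varieties}, Homology Homotopy Appl. \textbf{24} (2022).

\bibitem{BRM} A.~Bianchi and D.~Recio-Mitter, \emph{Topological complexity of unordered configuration spaces of surfaces}, Algebr. Geom. Topol. \textbf{19} (2019).

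\bibitem{Brieskorn} E.~Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki, Exp.~401, Lecture Notes in Math. \textbf{317}, Springer, 1973.

\bibitem{Charney} R.~Charney, \emph{The Tits conjecture for locally reducible Artin groups}, Internat. J. Algebra Comput. \textbf{10} (2000).

\bibitem{CD} R.~Charney and M.~Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem{CP} D.~Cohen and G.~Pruidze, \emph{Motion planning in tori}, Bull. Lond. Math. Soc. \textbf{40} (2008).

\bibitem{CF} A.~Costa and M.~Farber, \emph{Motion planning in spaces with small fundamental groups}, Commun. Contemp. Math. \textbf{12} (2010).

\bibitem{Deligne} P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972).

\bibitem{Farber} M.~Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003).

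\bibitem{FGLO} M.~Farber, M.~Grant, G.~Lupton, and J.~Oprea, \emph{Bredon cohomology and robot motion planning}, Algebr. Geom. Topol. \textbf{19} (2019).

\bibitem{FO} M.~Farber and J.~Oprea, \emph{Higher topological complexity of aspherical spaces}, Topology Appl. \textbf{258} (2019).

\bibitem{FY} M.~Farber and S.~Yuzvinsky, \emph{Topological robotics: subspace arrangements and collision free motion planning}, Amer. Math. Soc. Transl. Ser.~2 \textbf{212} (2004).

\bibitem{GGY} J.~Gonz\'alez, B.~Guti\'errez, and S.~Yuzvinsky, \emph{Higher topological complexity of subcomplexes of products of spheres and related polyhedral product spaces}, Topol. Methods Nonlinear Anal. \textbf{48} (2016).

\bibitem{Grant} M.~Grant, \emph{Topological complexity, fibrations and symmetry}, Topology Appl. \textbf{159} (2012).

\bibitem{GLO} M.~Grant, G.~Lupton, and J.~Oprea, \emph{New lower bounds for the topological complexity of aspherical spaces}, Topology Appl. \textbf{189} (2015).

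\bibitem{Humphreys} J.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{Neumann} P.~M.~Neumann, \emph{The structure of finitary permutation groups}, Arch. Math. \textbf{27} (1976).

\bibitem{PS} G.~Paolini and M.~Salvetti, \emph{Proof of the $K(\pi,1)$ conjecture for affine Artin groups}, Invent. Math. \textbf{224} (2021).

\bibitem{Paris} L.~Paris, \emph{$K(\pi,1)$ conjecture for Artin groups}, Ann. Fac. Sci. Toulouse Math. \textbf{23} (2014).

\bibitem{Rudyak} Y.~Rudyak, \emph{On higher analogs of topological complexity}, Topology Appl. \textbf{157} (2010).

\bibitem{Salvetti} M.~Salvetti, \emph{The homotopy type of Artin groups}, Math. Res. Lett. \textbf{1} (1994).

\bibitem{Smale} S.~Smale, \emph{On the topology of algorithms, I}, J. Complexity \textbf{3} (1987).

\bibitem{Tits} J.~Tits, \emph{Normalisateurs de tores I. Groupes de Coxeter \'etendus}, J. Algebra \textbf{4} (1966).

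\bibitem{Wasserman} A.~Wasserman, \emph{Equivariant differential topology}, Topology \textbf{8} (1969).

\bibitem{Yuz} S.~Yuzvinsky, \emph{Higher topological complexity of Artin type groups}, Configuration Spaces, Springer INdAM Ser. \textbf{14}, Springer, 2016.

\end{thebibliography}

\end{document}
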